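\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{\Large\bf The Martin Boundary of Symmetric Stable Processes\\ via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Martin boundary of a symmetric stable process killed on leaving a bounded Lipschitz domain is the Euclidean boundary, and each of its points is minimal. We give a short proof of this theorem of Chen and Song and of Bogdan, and of the accompanying integral representations for both kinds of positive harmonic functions. We show by the maximum principle that every nonzero member of a certain convex cone of harmonic functions is minimal. The cone is therefore a half-line, and this forces the normalized Green function to converge. No boundary Harnack principle or abstract Martin theory is quoted, and no oscillation reduction or boundary growth estimate is needed.
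\end{abstract}

\section{Introduction}

For Brownian motion in a Lipschitz domain, the Martin boundary is usually identified by means of the boundary Harnack principle. The same plan works for jump processes, but it costs more. Its iteration subtracts one harmonic function from another, and the negative part of the difference, however far away, has to be estimated. The purpose of this paper is to show that for stable processes the jumps allow a more direct argument.

Let $X$ be the L\'evy process in $\RR^n$ with $E_0e^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$, where $0<\alpha<2$, and let $X^D$ be $X$ killed when it leaves a bounded Lipschitz domain $D$. A function may be harmonic in $D$ for $X$, in which case its values outside $D$ matter, or for $X^D$. Chen and Song \cite{CS}, and independently Bogdan \cite{B2}, proved that the Martin boundary of $X^D$ is $\partial D$, that all its points are minimal, and that positive harmonic functions of either kind have unique integral representations. These statements, together with their superharmonic versions, are proved here as Theorems \ref{martin} and \ref{repr}. They correspond to Theorems 3.6--3.8, 4.3 and 4.4 in the arXiv version of \cite{CS}.

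The proof in \cite{CS} starts from Bogdan's boundary Harnack principle \cite{B1}. It reduces the oscillation of a ratio of Green functions over successive scales, uses a boundary growth estimate to show that the limit is harmonic, and then appeals to the theory of Kunita and Watanabe \cite{KW}. The theorem was extended to fat sets by Song and Wu \cite{SW} and, in a suitable form, to all open sets by Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}, whose treatment is self-contained. More general processes are covered in \cite{JK,KSV}. Ros-Oton and Serra \cite{RS} found a short barrier proof of the boundary Harnack principle, from which they obtain boundary limits of ratios by iteration. All the proofs that we know have these two stages, a boundary Harnack inequality and then a reduction of oscillation.

We prove minimality first and deduce convergence from it. Divide the Green function $G(\cdot,y)$ by its integral. As $y\to z\in\partial D$, these probability densities have limit points, which lie in a convex cone $\cS_z$ defined by mean value properties. Every nonzero member of $\cS_z$ is minimal, because a harmonic minorant of $h\in\cS_z$ that carries half of the mass of $h$ in small balls around $z$ dominates a multiple of $h$. In particular the sum of two limit points is minimal, so the two coincide.

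Several ingredients are borrowed. Averaging the Poisson kernel of a ball over the radius is due to Bogdan \cite{B1}. The comparison in Lemma \ref{minimal} is a special inequality of boundary Harnack type, and the closest argument to our proof of it is the cut-off barrier of \cite{RS}; cut-off functions play a similar role in \cite{SW,BKK}. We place the barrier at the pole, where only the mass of the two functions in one ball has to be compared. The mean exit time serves as a reference function in \cite{BKK,JK}, and the divergent integral in Lemma \ref{compact} is a form of the accessibility test of \cite{BKK}. Subtracting the largest multiple of one positive harmonic function from another is classical (see \cite{A}), and so is the approximation by potentials in Section 4 (see \cite{KW}). What we believe to be new is the direct proof of minimality for the whole cone, and its combination with $L^1$ compactness to replace the analysis of ratios near the boundary.

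Section 2 lists the standard facts that we use and introduces an averaging kernel. The Martin boundary is identified in Section 3, and the representations are derived in Section 4. Section 5 comments on the scope of the argument.

\section{Definitions and Preliminaries}

In Sections 2--4, $n\ge2$ and $D\subset\RR^n$ is a bounded Lipschitz domain. We use only that each point of $\partial D$ is the vertex of a truncated open cone in $D$ and of another in $D^c$. Put $\delta(x)=\operatorname{dist}(x,D^c)$ and $B_r=B(0,r)$, and let $\tau_U$ be the exit time of $X$ from $U$. Functions on $D$ are extended by zero to $\RR^n$.

By the formula of M. Riesz (see \cite{BGR}), $X_{\tau_{B(x,r)}}-x$ has under $P_x$ the density
\[
\pi_r(y)=c_{n,\alpha}\,r^\alpha(|y|^2-r^2)^{-\alpha/2}|y|^{-n}\,1_{\{|y|>r\}} .
\]
The definitions of \cite{CS} therefore take the following form for nonnegative functions.

\begin{defn}
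Let $f:\RR^n\to[0,\infty]$ be locally integrable in $D$. It is \emph{superharmonic in $D$ with respect to $X$} if it is lower semicontinuous in $D$ and $f(x)\ge\pi_r*f(x)$ whenever $0<r<\delta(x)$. It is \emph{harmonic in $D$ with respect to $X$} if it is finite and continuous in $D$ and equality holds. If moreover $f=0$ on $D^c$, it is \emph{(super)harmonic with respect to $X^D$}. A nonzero $h$ harmonic with respect to $X^D$ is \emph{minimal} if every such function $u\le h$ is a constant multiple of $h$.
\end{defn}

Unless $X$ is mentioned, ``(super)harmonic'' means nonnegative and (super)harmonic with respect to $X^D$.

We take the following standard facts for granted. None of them involves the boundary behavior of harmonic functions. For the Green function see, for example, \cite[Section 2]{BKK}.

\begin{itemize}
\item[(F1)] The Green function $G=G_D$ is symmetric, continuous from $D\times D$ to $(0,\infty]$, and at most $C|x-y|^{\alpha-n}$. For open $U\subset D$, $x\in U$ and $y\in D$,
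\[
G(x,y)=G_U(x,y)+E_x\,G(X_{\tau_U},y).
\]
\item[(F2)] The operators $T_tf(x)=E_x[f(X_t);\,t<\tau_D]$ form a strongly continuous contraction semigroup on $L^1(D)$, and $\int_0^\infty T_tf\,dt=\int_D G(\cdot,y)f(y)\,dy$. The same holds for open subsets of $D$.
\item[(F3)] (Dynkin's formula.) Let $J(y)=A_{n,\alpha}|y|^{-n-\alpha}$ be the L\'evy density of $X$. For $\varphi\in C_c^\infty(\RR^n)$ put
\[
L\varphi(x)=\frac12\int\big(\varphi(x+y)+\varphi(x-y)-2\varphi(x)\big)J(y)\,dy .
\]
Then $E_x\varphi(X_\tau)-\varphi(x)=E_x\int_0^\tau L\varphi(X_t)\,dt$ for stopping times $\tau$ of finite mean.
\end{itemize}

By (F1), the map $y\mapsto G(\cdot,y)$ is continuous from $D$ to $L^1(D)$, and $s(y)=\int_D G(x,y)\,dx=E_y\tau_D$ is bounded, positive and continuous in $D$. We shall work with the probability densities
\[
k_y(x)=\frac{G(x,y)}{s(y)},\qquad y\in D .
\]
Take $U=D\cap B(x,r)$ in (F1). Then $G(X_{\tau_U},y)\le G(X_{\tau_{B(x,r)}},y)$, since the left side vanishes unless the two exit times agree. Also $U=B(x,r)$ if $r<\delta(x)$, and $G_U(x,y)=0$ if $r<|x-y|$. Hence $k_y$ is superharmonic, and for all $x\in\RR^n$,
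\begin{equation}\label{green}
k_y(x)\le\pi_r*k_y(x)\quad\text{if }0<r<|x-y|,\quad\text{with equality if also }r<\delta(x).
\end{equation}

To remove the singularity of $\pi_r$, average over the radius:
\[
\psi_\rho=\int_0^\rho\pi_r\,\frac{nr^{n-1}}{\rho^n}\,dr .
\]
A mean value equality or inequality that holds for all $\pi_r$ with $r<\rho$ passes to $\psi_\rho$. The substitution $r=|y|\sigma$ gives $\psi_\rho(y)=\rho^{-n}\psi(y/\rho)$, where
\[
\psi(y)=n\,c_{n,\alpha}\int_0^{\min(1,1/|y|)}\frac{\sigma^{n+\alpha-1}}{(1-\sigma^2)^{\alpha/2}}\,d\sigma .
\]
Thus $\psi$ is a positive, bounded, uniformly continuous probability density that is nonincreasing in $|y|$, and $|y|^{n+\alpha}\psi(y)$ has a positive finite limit at infinity. In particular,
\begin{equation}\label{psi}
C^{-1}\rho^\alpha(\rho+|y|)^{-n-\alpha}\le\psi_\rho(y)\le C\rho^\alpha(\rho+|y|)^{-n-\alpha}.
\end{equation}
For a suitable constant $\kappa>0$, the kernels $J_\rho=\kappa\rho^{-\alpha}\psi_\rho$ satisfy $J_\rho\le CJ$ and $J_\rho\to J$ pointwise on $\RR^n\setminus\{0\}$ as $\rho\to0$. Put
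\[
L_\rho f(x)=\int\big(f(y)-f(x)\big)J_\rho(x-y)\,dy=\kappa\rho^{-\alpha}\big(\psi_\rho*f-f\big)(x).
\]
For $\varphi\in C_c^\infty(\RR^n)$, symmetrizing the integral and using dominated convergence gives
\begin{equation}\label{L}
L_\rho\varphi\to L\varphi\ \text{ pointwise},\qquad |L_\rho\varphi(x)|+|L\varphi(x)|\le C_\varphi(1+|x|)^{-n-\alpha}.
\end{equation}

\begin{lemma}\label{basic}
Let $f\ge0$ be superharmonic in $D$ with respect to $X$.
\begin{itemize}
\item[\rm(i)] $\int f(x)(1+|x|)^{-n-\alpha}dx<\infty$, and $f>0$ in $D$ unless $f=0$ a.e.
\item[\rm(ii)] $f(x)=\lim_{\rho\to0}\psi_\rho*f(x)$ for every $x\in D$.
\item[\rm(iii)] $\int fL\varphi\le0$ for $0\le\varphi\in C_c^\infty(D)$, with equality if $f$ is harmonic in $D$ with respect to $X$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $f(x)\ge\psi_\rho*f(x)$ for $\rho<\delta(x)$, and $f$ is finite at some point of $D$. With \eqref{psi} this gives (i), and with lower semicontinuity it gives (ii). For small $\rho$ we have $\int fL_\rho\varphi=\int\varphi L_\rho f\le0$, with equality in the harmonic case. Let $\rho\to0$ and use \eqref{L} and (i).
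\end{proof}

\section{Martin Boundary}

For $z\in\partial D$, let $\cS_z$ be the set of harmonic functions $h$ such that
\begin{equation}\label{sub}
h(x)\le\psi_\rho*h(x)\qquad\text{for all }x\in\RR^n\text{ and }0<\rho<|x-z| .
\end{equation}
This set is closed under addition. Its members are integrable by Lemma \ref{basic}.

\begin{lemma}\label{bound}
Every $h\in\cS_z$ is continuous on $\RR^n\setminus\{z\}$, and there is $C_0=C_0(n,\alpha)$ such that
\begin{equation}\label{sup}
h(x)\le C_0\,r^{-n}\int_{B(z,r)}h\qquad\text{whenever }|x-z|\ge r>0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sub}, $h$ is bounded outside each neighborhood of $z$. Let $w\in\partial D\setminus\{z\}$ and $\ell=\limsup_{x\to w}h(x)$. Since $\psi_\rho*h$ is continuous, $\ell\le\psi_\rho*h(w)$ for small $\rho$. Near $w$, the function $h$ vanishes on a cone with vertex $w$, whose mass $\theta>0$ under $\psi_\rho(w-\cdot)$ does not depend on $\rho$. By \eqref{psi}, the contribution to $\psi_\rho*h(w)$ from outside any fixed neighborhood of $w$ tends to $0$ with $\rho$. Hence $\ell\le(1-\theta)\ell$, so $\ell=0$. This proves continuity.

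Now take $z=0$. Let $m$ be the maximum of $h$ on $B_r^c$, attained at $x$, and let $\rho=|x|/2$. Since $h\le m$ on $B_r^c$, and $|x-y|\le4\rho$ for $y\in B_r$, \eqref{sub} gives
\[
0\le\int_{B_r}\psi_\rho(x-y)\big(h(y)-m\big)\,dy
\le\rho^{-n}\Big(\psi(0)\int_{B_r}h-m\,|B_r|\min_{|y|\le4}\psi(y)\Big).\qedhere
\]
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{minimal}
Every nonzero $h\in\cS_z$ is minimal.
\end{lemma}

\begin{proof}
Take $z=0$. We claim that there is $N=N(n,\alpha)$ such that, for every $r>0$ and every harmonic $v\le h$,
\begin{equation}\label{claim}
\int_{B_r}v\ge\frac12\int_{B_r}h\quad\Longrightarrow\quad h\le Nv\ \text{ on }B_{3r}^c .
\end{equation}
Fix $\varphi\in C_c^\infty(B_3)$ with $0\le\varphi\le1$ and $\varphi=1$ on $\overline{B_2}$, and put $\varphi_r(x)=\varphi(x/r)$. By \eqref{L} and scaling, $|L\varphi_r|\le C_1r^nJ$ with $C_1=C_1(n,\alpha)$. Let $\beta=2^{n+\alpha}$ and choose $N>2\beta(\beta+C_0C_1)$. Put $I=\int_{B_r}h>0$ and
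\[
f=h-Nv-C_0r^{-n}I\,\varphi_r .
\]
It suffices to show that $f\le0$ on $B_r^c$.

By Lemma \ref{bound} and $0\le v\le h$, the compactly supported function $f$ is continuous on $B_r^c$. It is nonpositive off $D$, and by \eqref{sup} also where $r\le|x|\le2r$. So if our assertion fails, $f$ has a positive maximum over $B_r^c$ at some $x\in D$ with $|x|>2r$. Then $f(y)-f(x)\le0$ for $y\notin B_r$, and $f(y)-f(x)\le h(y)-Nv(y)$ for $y\in B_r$. For $\rho<\delta(x)$ we have $L_\rho h(x)=L_\rho v(x)=0$, and therefore
\[
-C_0r^{-n}I\,L_\rho\varphi_r(x)=L_\rho f(x)\le\int_{B_r}\big(h(y)-Nv(y)\big)J_\rho(x-y)\,dy .
\]
Let $\rho\to0$. Since $\beta^{-1}J(x)\le J(x-y)\le\beta J(x)$ for $y\in B_r$, we get
\[
-C_0C_1\,I\,J(x)\le\Big(\beta-\frac N{2\beta}\Big)I\,J(x).
\]
This contradicts the choice of $N$, and \eqref{claim} is proved.

Now let $u\le h$ be harmonic, and put $a=\inf_Du/h$ and $b=\sup_Du/h$. Suppose that $a<b$. Then
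\[
v_1=\frac{u-ah}{b-a},\qquad v_2=\frac{bh-u}{b-a}
\]
are nonnegative and harmonic, $v_1+v_2=h$, and $\inf_Dv_1/h=\inf_Dv_2/h=0$. One of the two, say $v_i$, satisfies the hypothesis of \eqref{claim} for arbitrarily small $r$. Then $h\le Nv_i$ throughout $D$, which is impossible. Hence $a=b$.
\end{proof}

\begin{lemma}\label{compact}
If $D\ni y_i\to z\in\partial D$, then a subsequence of $k_{y_i}$ converges, in $L^1(D)$ and locally uniformly in $D$, to some $h\in\cS_z$ with $\int h=1$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $k_{y_i}(x)\,dx$ converges weakly to a probability measure $\gamma$ on $\overline D$. If $F\subset D$ is compact and $\rho<\min_F\delta$, then \eqref{green} gives $k_{y_i}=\psi_\rho*k_{y_i}$ on $F$ for large $i$. As $\psi_\rho$ is bounded and uniformly continuous, $k_{y_i}$ converges locally uniformly in $D$ to a continuous function $h$. Moreover $\gamma=h\,dx$ on $D$, and $h(x)=\psi_\rho*\gamma(x)$ for $\rho<\delta(x)$. Taking $\rho=\delta(x)/2$ and using \eqref{psi}, we obtain
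\[
1\ge\int_Dh\ge c\int_{\partial D}\bigg(\int_D\frac{\delta(x)^\alpha}{|x-w|^{n+\alpha}}\,dx\bigg)\gamma(dw).
\]
The inner integral is infinite for every $w\in\partial D$, because $\delta(x)\ge c_w|x-w|$ on a truncated cone with vertex $w$. So $\gamma(\partial D)=0$ and $\int h=1$. By Scheff\'e's lemma, $k_{y_i}\to h$ in $L^1$.

For $r<\delta(x)$, the kernel $\pi_r(x-\cdot)$ is integrable, and it is bounded outside a compact subset of $D$. The two modes of convergence thus allow us to pass to the limit in the equality in \eqref{green}, and $h$ is harmonic. Likewise, the inequality $k_{y_i}(x)\le\psi_\rho*k_{y_i}(x)$, valid for $\rho<|x-y_i|$, gives \eqref{sub}.
\end{proof}

Fix $x_0\in D$ and let $M(x,y)=G(x,y)/G(x_0,y)$. The Martin compactification of $D$ is the compactification to which the functions $M(x,\cdot)$, $x\in D$, extend continuously, with the extensions separating the added points. The set of added points is the Martin boundary.

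\begin{thm}\label{martin}
The map $y\mapsto k_y$ extends to a continuous map from $\overline D$ to $L^1(D)$, with $k_z\in\cS_z$ for $z\in\partial D$. For all $x\in D$ and $z\in\partial D$ the limit
\[
M(x,z)=\lim_{D\ni y\to z}\frac{G(x,y)}{G(x_0,y)}=\frac{k_z(x)}{k_z(x_0)}
\]
exists, and it is positive and jointly continuous on $D\times\partial D$. The functions $M(\cdot,z)$ are minimal harmonic, vanish continuously on $\partial D\setminus\{z\}$, and are distinct for distinct $z$. Thus the Martin boundary of $X^D$ is $\partial D$, and all its points are minimal.
\end{thm}

\begin{proof}
Let $h_1$ and $h_2$ be two limits supplied by Lemma \ref{compact} at the same point $z$. Their sum belongs to $\cS_z$, so it is minimal by Lemma \ref{minimal}. Hence $h_1$ and $h_2$ are proportional, and since both have integral one they are equal. Call this function $k_z$. By Lemma \ref{compact}, $k_y\to k_z$ in $L^1$ and locally uniformly as $D\ni y\to z$.

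A continuous map from $D$ to a metric space that has a limit at each boundary point extends continuously to $\overline D$. This gives the first assertion. The identity $k_z(x)=\psi_\rho*k_z(x)$, $\rho<\delta(x)$, then shows that $k_z(x)$ is positive and jointly continuous on $D\times\partial D$. Since $M(x,y)=k_y(x)/k_y(x_0)$, the assertions about the limit follow. Minimality and the boundary values come from Lemmas \ref{minimal} and \ref{bound}.

Finally, suppose that $k_z$ and $k_{z'}$ are proportional with $z\ne z'$. By Lemma \ref{bound}, $k_z$ is then continuous on all of $\RR^n$, so it has a positive maximum at some $x\in D$. But $\psi_\rho>0$ everywhere and $k_z=0$ on $D^c$, so $\psi_\rho*k_z(x)<k_z(x)$. This contradicts harmonicity.
\end{proof}

\section{Integral Representations of Positive Harmonic Functions}

We say that a finite measure $\lambda$ on $\overline D$ \emph{represents} $h$ if $h(x)=\int_{\overline D}k_y(x)\,\lambda(dy)$ for every $x\in D$. By the theorems of Fatou and Fubini, such an integral is always superharmonic. It is harmonic if $\lambda(D)=0$, by Theorem \ref{martin}.

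Let $\varphi\in C_c^\infty(D)$. By (F3), $-\int k_yL\varphi=\varphi(y)/s(y)$ for $y\in D$. By $L^1$ continuity, the left side vanishes for $y\in\partial D$. So if $\lambda$ represents $h$, then
\begin{equation}\label{riesz}
\lambda(\overline D)=\int h,\qquad \int_D\frac{\varphi}{s}\,d\lambda=-\int hL\varphi\quad\text{for }\varphi\in C_c^\infty(D).
\end{equation}
In particular, by Lemma \ref{basic}(iii), $\lambda(D)=0$ if $h$ is harmonic.

\begin{lemma}\label{measure}
Every superharmonic function $h$ is represented by exactly one measure.
\end{lemma}

\begin{proof}
We first check that $T_th\le h$ a.e. Let $h_\varepsilon\in C_c^\infty(\RR^n)$ be the convolution of $h$ with a nonnegative mollifier supported in $B_\varepsilon$, and let $U=\{\delta>a\}$ with $a>\varepsilon$. By Lemma \ref{basic}(iii), $Lh_\varepsilon\le0$ in $U$. So (F3), applied at $t\wedge\tau_U$, gives $E_x[h_\varepsilon(X_t);\,t<\tau_U]\le h_\varepsilon(x)$ for $x\in U$. Let $\varepsilon\to0$, taking limits in $L^1$, and then let $a\to0$. Since $\tau_U\uparrow\tau_D$ by quasi-left continuity, $T_th\le h$ a.e.

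\emph{Existence.} Define nonnegative measures on $D$ by
\[
\lambda_t^h(dy)=t^{-1}s(y)\,(h-T_th)(y)\,dy .
\]
By (F2),
\[
\int k_y\,\lambda_t^h(dy)=\frac1t\int_0^tT_\sigma h\,d\sigma\longrightarrow h\quad\text{in }L^1\text{ as }t\to0,
\]
and integrating the equality shows that $\lambda_t^h$ has mass at most $\int h$. Let $\lambda$ be any weak limit point on $\overline D$ as $t\to0$. For bounded $g$, the function $y\mapsto\int gk_y$ is continuous on $\overline D$, so $h=\int k_y\,\lambda(dy)$ a.e. Both sides are superharmonic, and so they agree everywhere by Lemma \ref{basic}(ii). Thus every weak limit point of $\lambda_t^h$ represents $h$.

\emph{Uniqueness.} Suppose first that $\lambda$ represents $k_y$ for some $y\in\overline D$. We show that $\lambda$ is the unit mass at $y$. If $y\in D$, this is immediate from \eqref{riesz}. If $y\in\partial D$, then $\lambda(D)=0$. Take $w$ in the support of $\lambda$ and put $A=B(w,\varepsilon)\cap\partial D$. The function $\lambda(A)^{-1}\int_Ak_z\,\lambda(dz)$ is harmonic, is at most $k_y/\lambda(A)$, and has integral one. By minimality it equals $k_y$. Letting $\varepsilon\to0$ gives $k_w=k_y$, that is, $w=y$.

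It follows that $\lambda_t^{k_y}$ converges weakly to the unit mass at $y$, for every $y\in\overline D$. Now let $\lambda$ represent an arbitrary $h$, and let $g\in C(\overline D)$. By linearity and bounded convergence,
\[
\int g\,d\lambda_t^h=\int_{\overline D}\Big(\int g\,d\lambda_t^{k_y}\Big)\lambda(dy)\longrightarrow\int g\,d\lambda\qquad(t\to0).
\]
So $h$ determines $\lambda$.
\end{proof}

As in \cite{CS}, the Poisson kernel of $D$ is
\[
K_D(x,w)=\int_DG(x,y)J(y-w)\,dy,\qquad x\in D,\ w\in D^c .
\]

\begin{thm}\label{repr}
In the following statements $x$ ranges over $D$, $\mu$ denotes a finite measure on $\partial D$, and $\nu$ denotes a measure on $D$ with $\int s\,d\nu<\infty$.
\begin{itemize}
\item[\rm(a)] Every $h\ge0$ superharmonic with respect to $X^D$ can be written uniquely as
\[
h(x)=\int_DG(x,y)\,\nu(dy)+\int_{\partial D}M(x,z)\,\mu(dz).
\]
It is harmonic with respect to $X^D$ if and only if $\nu=0$.
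\item[\rm(b)] Every $f\ge0$ superharmonic in $D$ with respect to $X$ can be written uniquely as
\[
f(x)=\int_{D^c}K_D(x,w)f(w)\,dw+\int_DG(x,y)\,\nu(dy)+\int_{\partial D}M(x,z)\,\mu(dz).
\]
If $f$ is harmonic in $D$ with respect to $X$, then $\nu=0$.
\end{itemize}
\end{thm}

\begin{proof}
The function $z\mapsto k_z(x_0)$ is positive and continuous on $\partial D$. So the formulas $\nu(dy)=s(y)^{-1}\lambda(dy)$ on $D$ and $\mu(dz)=k_z(x_0)\lambda(dz)$ on $\partial D$ give a bijection between finite measures $\lambda$ on $\overline D$ and pairs $(\nu,\mu)$. Part (a) is now a restatement of Lemma \ref{measure} and the remarks before it.

For (b), apply (a) to the superharmonic function $f1_D$, and call its pair $(\nu_0,\mu)$. Put $q(y)=\int_{D^c}J(y-w)f(w)\,dw$ for $y\in D$. If $0\le\varphi\in C_c^\infty(D)$, then $L\varphi=J*\varphi$ on $D^c$, so \eqref{riesz} gives
\[
\int\varphi\,d\nu_0=-\int_DfL\varphi=\int_D\varphi q-\int_{\RR^n}fL\varphi .
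\]
By Lemma \ref{basic}(iii), $\nu=\nu_0-q\,dy$ is nonnegative, and it vanishes when $f$ is harmonic in $D$ with respect to $X$. Since $\int_DG(x,y)q(y)\,dy=\int_{D^c}K_D(x,w)f(w)\,dw$, the formula follows. Its uniqueness follows from that of $(\nu_0,\mu)$.
\end{proof}

\begin{remark}
In the superharmonic statements of the arXiv version of \cite{CS}, the measure $\nu$ is said to be finite. The correct condition is $\int s\,d\nu<\infty$. For instance, the last proof with $f\equiv1$ shows that $h=1_D$ has $\nu(dy)=\big(\int_{D^c}J(y-w)\,dw\big)dy$, which is infinite when $D$ is a ball and $\alpha\ge1$.
\end{remark}

\section{Extensions}

The exterior cone was used only in Lemma \ref{bound}, and the interior cone only in Lemma \ref{compact}. Neither uniformity of the cones nor connectedness was needed. Theorems \ref{martin} and \ref{repr} therefore hold, with the same proofs, for every bounded open set having an interior and an exterior cone at each boundary point.

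They also hold for $n=1$. The only change is in the upper bound in (F1), which may be replaced by $G(x,y)\le C|x-y|^{\alpha/2-1}$. This follows from the explicit Green function of an interval containing $D$ \cite{BGR}.

The method gives no rate for the convergence of $M(x,y)$ as $y\to z$, and we do not treat the arbitrary open sets of \cite{BKK}.

\end{document}
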